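# Large Deviations of the Quantized Quantum Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** After second quantization, the Robertson–Schrödinger uncertainty becomes an operator with a discrete spectrum, which Livine computed for up to three particles on a line. We work with any number $N$ of particles in any dimension $d$, where the levels are labelled by Young diagrams, and ask how likely each level is when all particles share the same state. We prove a large deviation principle for every pure or mixed state, with no assumption on its moments. The rate function is an explicit variational formula built from the Husimi function, and it also bounds the probabilities at finite $N$ with constants that depend only on $d$. This extends the Keyl–Werner theorem to the symplectic spectrum and the non-compact group of Gaussian unitaries. We then recover the ordinary uncertainty as a law of large numbers, single out the Hermite–Gauss wave-packets as the states with bounded fluctuations, and compute the rate function of the first excited packet in closed form.

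## Introduction

A quantum particle carries more data than a position and a momentum. The first extra quantity is the phase-space area of its wave-packet, measured on a line by

$$c=\sigma_x^2\sigma_p^2-\sigma_{xp}^2\ \ge\ \hbar^2/4 .$$

In $d$ dimensions, the corresponding invariants are the symplectic eigenvalues $\hbar(\bar n_j+\frac12)$ of the covariance matrix, with $\bar n_1\ge\dots\ge\bar n_d\ge0$. They vary continuously with the state.

Livine [1] observed that second quantization turns $c$ into an operator $\hat c$. He found its discrete spectrum on the sectors with one, two and three particles, proposed Hermite–Gauss wave-packets as semi-classical counterparts of the levels, and listed the fluctuations of $\hat c$ as an open direction. The two- and three-particle operators had appeared earlier as multi-copy observables in the work of Hertz, Oreshkov and Cerf [2].

The algebra behind these computations is the duality of Kashiwara and Vergne [3], and we claim no novelty for the resulting list of levels. It has recently been put to use in quantum information. The lowest level is the accepting outcome of the Gaussianity tests of [4], now known to work with a number of copies independent of dimension and energy [5]. The same duality underlies optimal tomography of Gaussian states [6]. To our knowledge, the asymptotic probabilities of the excited levels in a general state have not been determined.

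For compact symmetry groups, the analogous question has a good answer. Keyl and Werner [7] found the large deviations of the Young diagram that estimates the spectrum of a density matrix. Botero, Christandl and Vrana [8] and Franks and Walter [9] extended this to finite-dimensional representations of compact groups. Our rate function is modelled on theirs, but their theorems do not apply here. The group has infinite volume, and the operators that tilt the state are unbounded, so an optimal tilt may fail to exist.

The first section sets up the spectrum for all $N$ and $d$. The second section states and proves the large deviation principle, which is our main result. Its key step reduces the growth of a harmonic projection to a classical problem for the Husimi measure. The third section returns to wave-packets and works out the consequences.

## I. The uncertainty algebra for $N$ particles

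### A. The spectrum on a line

On the $N$-particle sector, the reduced moments of [1] are $\hat\varsigma_x=N\sum_i\hat x_i^2-(\sum_i\hat x_i)^2$ and its analogues $\hat\varsigma_p,\hat\varsigma_D$. Take $N\ge2$ and orthonormal relative coordinates $y\in\mathbb R^M$, with $M=N-1$. The three operators become $Ny^2$, $Np_y^2$ and $N(y\cdot p_y)_{\rm sym}$. Hence

$$\hat c=\tfrac12(\hat\varsigma_x\hat\varsigma_p+\hat\varsigma_p\hat\varsigma_x)-\hat\varsigma_D^2=N^2\hbar^2\Big[L^2+\tfrac14M(M-4)\Big],$$

where $L^2$ has eigenvalue $\ell(\ell+M-2)$ on spherical harmonics of degree $\ell$. So $\hat c$ has an eigenbasis of Hermite functions, is essentially self-adjoint on their span, and has levels

$$c_{N,\ell}=N^2\hbar^2\Big[\big(\ell+\tfrac{N-3}2\big)^2-1\Big].\tag{1}$$

Symmetric polynomials are freely generated by the power sums of degrees $1,\dots,N$. The first two are the centre of mass and the radius. As in the Calogero model [10], the number of symmetric harmonics of degree $\ell$ is therefore the number of partitions of $\ell$ into parts from $\{3,\dots,N\}$. For $N=2,3$, formula (1) agrees with [1], except that Bose symmetry keeps only $\ell\in3\mathbb N$ when $N=3$.

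### B. Higher dimensions

We use the Bargmann space $\mathcal H$ of entire functions of a row vector $z\in\mathbb C^d$, with measure $d\gamma=\pi^{-d}e^{-|z|^2}d^{2d}z$. Here $a_\mu^\dagger=z_\mu$, $a_\mu=\partial_\mu$ and $\hat n=\sum_\mu a^\dagger_\mu a_\mu$. Every $f\in\mathcal H$ satisfies

$$|f(z)|^2e^{-|z|^2}\le\|f\|^2.\tag{2}$$

The affine symplectic group $G$ acts by Gaussian unitaries $U_g$, and we call $g$ a *frame*. Matrices $T\in\mathrm{GL}_d(\mathbb C)$ act on entire functions by $\Gamma(T)f(z)=f(zT)$. We write $V_\lambda$ for the irreducible representation of $\mathrm U(d)$ with highest weight $\lambda$, and $|\lambda|=\sum_j\lambda_j$.

For $N$ particles, with $Z=(z_1,\dots,z_N)$, set

$$S(Z)=\Big(\sum_iz_i,\ \sum_iz_i^tz_i\Big).$$

A polynomial is *harmonic* if it is killed by all components of $S(\partial)$. The harmonic polynomials form the orthogonal complement of the ideal generated by the components of $S$. Their projector $H_N$ preserves degree and commutes with $\Gamma(T)$. Products of harmonic polynomials in disjoint variables are harmonic, so

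$$H_{N+N'}\ge H_N\otimes H_{N'}.\tag{3}$$

We quote two standard results, valid for $M=N-1>2d$.

**Duality** [3]. Under $G\times\mathrm O(M)$,

$$\mathcal H^{\otimes N}=\bigoplus_\lambda\ \mathcal H_{\rm cm}\otimes D_\lambda\otimes[\lambda].$$

The sum runs over partitions with at most $d$ rows. The factor $[\lambda]$ is the irreducible representation of $\mathrm O(M)$ with that diagram, and $D_\lambda$ is a holomorphic discrete series of the metaplectic group. The harmonic polynomials in the summand $\lambda$ form $V_\lambda\otimes[\lambda]$ and have degree $|\lambda|$. The rest of $D_\lambda$ is generated from $V_\lambda$ by the $d(d+1)/2$ commuting operators that create pairs of relative quanta.

**Orthogonality** [11]. For a suitable Haar measure on $G$, independent of $N$, every positive trace-class operator $B$ on $\mathcal H_{\rm cm}\otimes D_\lambda$ satisfies

$$\int_GU_g^{\otimes N}B\,U_g^{\dagger\otimes N}\,dg=\frac{\operatorname{Tr}B}{\delta_N(\lambda)}\,\mathbb 1,\qquad \delta_N(\lambda)=N^d\dim V_\lambda\prod_{i\le j}(\lambda_i+\lambda_j+M-i-j).\tag{4}$$

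The factor $N^d$ comes from the displacements. The remaining factor is Harish-Chandra's formal degree.

By Schur's lemma, every $G$-invariant polynomial in the second-quantized covariances is a function of $\lambda$. We therefore call $\lambda$ the *uncertainty level*; for $d=1$ it is the $\ell$ of (1). Let $\Pi_\lambda$ project onto the summand $\lambda$, and let $Q_\lambda$ project onto its harmonic $\mathrm U(d)$-highest-weight vectors. The operator $Q_\lambda$ has rank one on $\mathcal H_{\rm cm}\otimes D_\lambda$, so

$$\Pi_\lambda=\delta_N(\lambda)\int_GU_g^{\otimes N}Q_\lambda U_g^{\dagger\otimes N}\,dg.\tag{5}$$

## II. The fluctuations of quantum uncertainty

### A. The rate function

Let $\rho$ be any one-particle density matrix, and let $\mathbb P_N$ be the law of $\lambda$, with weights

$$p_N(\lambda)=\operatorname{Tr}\rho^{\otimes N}\Pi_\lambda .$$

These weights do not depend on the frame. For pure $\rho$ they describe a condensate, and a coherent state of the field gives a Poisson mixture of them over $N$.

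We purify $\rho$ into an entire function $\psi$ with values in an auxiliary Hilbert space. Then $|\psi(z)|^2e^{-|z|^2}$ is the Husimi function of $\rho$. Put $\psi_g=U_g^\dagger\psi$.

Throughout, $q$ denotes a complex polynomial of degree at most two with $q(0)=0$, and $b$ an invertible lower triangular matrix. For $n$ in the cone $\mathcal C=\{n_1\ge\dots\ge n_d\ge0\}$, define

$$\Phi_g(T)=\inf_q\int e^{2\operatorname{Re}q(z)}\,|\psi_g(zT)|^2\,d\gamma(z),\qquad \chi_n(b)=\prod_j|b_{jj}|^{2n_j},$$

$$I_g(n)=\sup_b\ \log\frac{\chi_n(b)}{\Phi_g(b)},\qquad J(n)=\inf_{g\in G}I_g(n).\tag{6}$$

The integrals may be infinite. Taking $b=1$ and $q=0$ shows that $J\ge0$.

**Theorem.** *For every state $\rho$, the function $J$ is lower semicontinuous, and the infimum over $g$ is attained. Moreover:*

*(i) For $N\ge2d+3$ and every $\lambda$, with a constant $C_d$ depending only on $d$,*

$$p_N(\lambda)\le C_d\,(N+|\lambda|)^{d(3d+5)/2}\,e^{-(N-2d-2)J(\lambda/N)}.$$

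*(ii) For every $n\in\mathcal C$ and $\varepsilon>0$,*

$$\liminf_{N\to\infty}\frac1N\log\mathbb P_N\big(\|\lambda/N-n\|<\varepsilon\big)\ge-J(n).$$

Together these give

$$\lim_{\varepsilon\to0}\ \lim_{N\to\infty}\ \frac1N\log\mathbb P_N\big(\|\lambda/N-n\|<\varepsilon\big)=-J(n),\tag{7}$$

where the inner limit may be read as either $\liminf$ or $\limsup$. Thus $\lambda/N$ obeys the weak large deviation principle with rate $J$, in the terminology of [12].

The sum $|\lambda|$ never exceeds the total number of quanta. If $\operatorname{Tr}\rho\,e^{s\hat n}<\infty$ for some $s>0$, Chernoff's bound therefore gives exponential tightness, and the full principle holds for all closed and open sets.

### B. The upper bound

We have $(e^q\psi)^{\otimes N}=e^{\sum_iq(z_i)}\psi^{\otimes N}$, and $\sum_iq(z_i)$ is linear in $S(Z)$. So, degree by degree,

$$H_N(e^q\psi)^{\otimes N}=H_N\psi^{\otimes N}.\tag{8}$$

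Highest-weight vectors are eigenvectors of $\Gamma(b^\dagger)$, which gives $Q_\lambda\Gamma(b)=\prod_jb_{jj}^{\lambda_j}\,Q_\lambda$. Combining the two facts,

$$\|Q_\lambda\psi_g^{\otimes N}\|^2\le\Phi_g(b)^N/\chi_\lambda(b).$$

Write $n=\lambda/N$. Optimizing over $b$ gives one bound, and choosing $b=\sqrt t\,\mathbb 1$ with $0<t<1$ gives another:

$$\|Q_\lambda\psi_g^{\otimes N}\|^2\le e^{-NJ(n)},\qquad \|Q_\lambda\psi_g^{\otimes N}\|^2\le\big(t^{-|n|}\theta_t(g)\big)^N,\tag{9}$$

where $\theta_t(g)=\|t^{\hat n/2}\psi_g\|^2$.

The second bound controls the infinite volume of $G$. Take $N_0=2d+2$ particles, and apply (4) to $B=t^{\text{number of quanta}}$. On the summand $\lambda'$,

$$\operatorname{Tr}B\le\dim V_{\lambda'}\,(1-t)^{-d}(1-t^2)^{-d(d+1)/2},\qquad \delta_{N_0}(\lambda')\ge\dim V_{\lambda'}.$$

Averaging over $\lambda'$ with the weights $p_{N_0}$ yields, for every state,

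$$\int_G\theta_t(g)^{N_0}dg\le(1-t)^{-d(d+3)/2}.$$

Now insert into (5) the first bound of (9) to the power $1-N_0/N$, times the second to the power $N_0/N$. Choose $1-t=1/(2+|n|)$, so that $t^{-|n|}\le e$. Then

$$p_N(\lambda)\le\delta_N(\lambda)\,e^{N_0}\,(2+|n|)^{d(d+3)/2}\,e^{-(N-N_0)J(n)}.$$

Since $\dim V_\lambda\le(1+|\lambda|)^{d(d-1)/2}$, the formal degree is at most a constant times $(N+|\lambda|)^{d^2+d}$. This proves (i).

### C. The harmonic part of a product state

We will use twice a form of Dini's theorem:

(D) If continuous functions increase pointwise on a compact set, their minima increase to the infimum of the limit.

For an entire function $F$, possibly not normalizable, $\|H_NF\|^2\in[0,\infty]$ means the sum over its homogeneous components.

**Lemma 1.** *For every non-zero entire function $\phi$ with values in a Hilbert space,*

$$\lim_{N\to\infty}\frac1N\log\|H_N\phi^{\otimes N}\|^2=\inf_q\log\|e^q\phi\|^2\ \in(-\infty,\infty].$$

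*Proof.* Equation (8) gives the upper bound, at every $N$. For the lower bound we use the fact that $\phi^{\otimes N}$ and its harmonic part agree on the variety $S=0$. A small fraction of the particles will move typical configurations onto that variety.

*Compensating particles.* Let $\omega=e^{2\pi i/3}$. Choose a basis $e_1,\dots,e_d$ of $\mathbb C^d$ such that $\phi$ vanishes at none of the $3d$ points $\omega^je_\mu$. A generic basis will do. This configuration has $S=0$. Moving its points by $\alpha+\omega^{-j}\beta_\mu$ changes $S$, to first order, by

$$\Big(3d\,\alpha,\ \ 3\sum_\mu(e_\mu^t\beta_\mu+\beta_\mu^te_\mu)\Big).$$

This linear map is onto. Hence there are $\delta,\kappa>0$ such that every value of norm at most $\delta$ equals $S(Y)$ for some $3d$-particle configuration $Y$ with $|\phi^{\otimes3d}(Y)|^2e^{-|Y|^2}\ge\kappa$.

Write $N=N'+3dL$. We may assume that $h=H_N\phi^{\otimes N}$ has finite norm. Then $h$ is entire and equals $\phi^{\otimes N}$ on $S=0$.

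Given $Z\in(\mathbb C^d)^{N'}$ with $|S(Z)|\le L\delta$, choose $Y$ with $S(Y)=-S(Z)/L$. The configuration $(Y,\dots,Y,Z)$, with $L$ copies of $Y$, lies on $S=0$. Applying (2) in the first $3dL$ variables gives

$$\|h(\,\cdot\,,Z)\|^2\ge\kappa^L\,|\phi^{\otimes N'}(Z)|^2.$$

Integrate over $Z$, and put $d\nu=|\phi|^2d\gamma$. We obtain

$$\|H_N\phi^{\otimes N}\|^2\ge\kappa^L\ \nu^{\otimes N'}\{|S|\le L\delta\}.\tag{10}$$

*The classical estimate.* The rest is Cramér's truncation and tilting argument [12]. For $R\ge1$ let

$$\mathcal Z_R(q)=\int_{|z|\le R}e^{2\operatorname{Re}q}\,d\nu .$$

For $q\neq0$, the mean value property shows that $\operatorname{Re}q$ is positive on an open subset of the unit ball. So the convex function $\mathcal Z_1$ diverges along every ray and has compact sublevel sets. Each $\mathcal Z_R\ge\mathcal Z_1$ therefore has a minimizer $q_R$. By (D), $\mathcal Z_R(q_R)$ increases to $\inf_q\|e^q\phi\|^2$.

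Under the probability measure proportional to $e^{2\operatorname{Re}q_R}d\nu$ on the ball of radius $R$, the bounded vector $(z,z^tz)$ has mean zero. The law of large numbers then gives, for any $\eta>0$,

$$\nu^{\otimes N'}\{|S|\le\eta N\}\ge\mathcal Z_R(q_R)^{N'}\,e^{-2|q_R|\eta N}\,(1-o(1)).$$

Use this in (10) with $L=\lceil\eta N/\delta\rceil$ and $\eta$ small. Letting $N\to\infty$, then $\eta\to0$, then $R\to\infty$ proves the lemma. ∎

### D. The lower bound

We need one finite-dimensional fact. It is the tilting step of [7–9], and we include a proof. Below, $P_\lambda$ denotes the $\mathrm U(d)$-isotypic projector. For a vector $y\ne0$, the Hermitian matrix $\mu(y)$ is defined by

$$\langle y,d\Gamma(X)y\rangle=\|y\|^2\operatorname{Tr}X\mu(y).$$

**Lemma 2.** *Let $y$ belong to a finite-dimensional rational representation $\Gamma$ of $\mathrm{GL}_d(\mathbb C)$, unitary on $\mathrm U(d)$. Suppose that $\mu(\Gamma(b)y)=\operatorname{diag}\xi$ with $\xi_1\ge\dots\ge\xi_d$. Then for every $\eta>0$,*

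$$\liminf_{r\to\infty}\frac1r\log\sum_{\|\lambda/r-\xi\|<\eta}\|P_\lambda y^{\otimes r}\|^2\ \ge\ \log\frac{\|\Gamma(b)y\|^2}{\chi_\xi(b)}.$$

*Proof.* Let $x$ be the normalization of $\Gamma(b)y$, and view $\lambda$ and $\xi$ as diagonal matrices. Let $R_\lambda$ project onto the highest-weight vectors of weight $\lambda$. By Schur orthogonality,

$$\dim V_\lambda\,\|R_\lambda\Gamma(u^\dagger)x^{\otimes r}\|^2\,du$$

is a probability measure on pairs $(\lambda,u)$ with $u\in\mathrm U(d)$. On its support $\lambda/r$ is bounded, so the number of labels and their dimensions are polynomial in $r$.

Write $W=\lambda/r-u^\dagger\xi u$ as $X+X^\dagger$ with $X$ lower triangular. For small $s>0$,

$$\|R_\lambda\Gamma(u^\dagger)x^{\otimes r}\|^2\le e^{-s\operatorname{Tr}W\lambda}\,\|\Gamma(e^{sX}u^\dagger)x\|^{2r}=e^{-r(s-O(s^2))\operatorname{Tr}W^2},$$

uniformly in $\lambda$ and $u$. So the measure concentrates on $\|u\lambda u^\dagger/r-\xi\|<\eta$. On that set, $\|\lambda/r-\xi\|<\eta$ as well.

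Next, let $v_\lambda$ be a unit highest-weight vector, let $\Delta_j$ denote the leading principal minors, and put $\lambda_{d+1}=0$. Then

$$\|R_\lambda\Gamma(u^\dagger b)y^{\otimes r}\|^2\le\|\Gamma(b^\dagger u)v_\lambda\|^2\,\|P_\lambda y^{\otimes r}\|^2,$$

$$\|\Gamma(b^\dagger u)v_\lambda\|^2=\prod_j\Delta_j(u^\dagger bb^\dagger u)^{\lambda_j-\lambda_{j+1}}.$$

The $r$-th root of this product is a continuous function of $(u,\lambda/r)$. It equals $\chi_\xi(b)$ whenever $u\lambda u^\dagger/r=\xi$, because $u$ then commutes with $\xi$. By compactness, it is arbitrarily close to $\chi_\xi(b)$ on the concentration set when $\eta$ is small.

Summing over that set gives the claim up to an error that vanishes with $\eta$. The left side of the claim is increasing in $\eta$, so the error can be dropped. ∎

We now prove (ii). Fix a frame with $I=I_g(n)<\infty$, and drop the index $g$.

*Finite-dimensional approximations.* For $k=2^m$, let $w_m$ be the part of $H_k\psi^{\otimes k}$ of degree at most $mk$. It has finite Schmidt rank with respect to the auxiliary space, so it lies in a finite-dimensional representation. Set

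$$f_m(T)=\frac1k\log\|\Gamma(T)w_m\|^2 .$$

By (3), $f_m$ increases with $m$. Also by (3), its limit is at least $2^{-j}\log\|H_{2^j}(\Gamma(T)\psi)^{\otimes2^j}\|^2$ for every $j$, because the degree cutoff per particle tends to infinity. Lemma 1 and (8) therefore give

$$f_m(T)\uparrow\log\Phi(T).$$

In particular, $w_m\ne0$ and $f_m$ is smooth for large $m$.

*Forcing an optimal tilt to exist.* Let $v$ be the unit vector formed by the two identity matrices in $(\mathbb C^d\otimes\mathbb C^d)\oplus(\mathbb C^{d*}\otimes\mathbb C^d)$, with $\mathrm{GL}_d$ acting on the first factors. Then

$$\pi(b):=\log\|\Gamma(b)v\|^2=\log\frac{\|b\|_2^2+\|b^{-1}\|_2^2}{2d}$$

is non-negative, vanishes at $b=1$, and has compact sublevel sets. For an integer $A\ge1$, consider

$$F_m(b)=f_m(b)-\log\chi_n(b)+\pi(b)/A$$

on the compact set $\{\pi\le A(I+2)\}$.

By (6), the limit of $F_m$ is at least $-I$ on this set, and at least $2$ on its boundary. By (D), for large $m$ we have $F_m\ge-I-1/A$ on the set and $F_m\ge1$ on the boundary. But $F_m(1)\le0$. So $F_m$ has an interior critical point $b$, and $F_m(b)\ge-I-1/A$. Fix this $m$.

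Put $y=w_m^{\otimes A}\otimes v^{\otimes k}$. Then

$$Ak\,F_m(b)=\log\frac{\|\Gamma(b)y\|^2}{\chi_{Akn}(b)}.$$

Stationarity under $b\mapsto e^{sX}b$, for all lower triangular $X$, says exactly that $\mu(\Gamma(b)y)=Ak\operatorname{diag}n$. Apply Lemma 2 with $\eta=k$, and write $N=Akr$:

$$\sum_{\|\lambda-Nn\|<N/A}\|P_\lambda y^{\otimes r}\|^2\ge e^{-N(I+1/A)-o(N)}.$$

*Removing the auxiliary vectors.* By Pieri's rule, each of the $kr=N/A$ unit vectors $v$ changes one entry of a label by $\pm1$. Hence

$$\sum_{\|\lambda-Nn\|<2N/A}\|P_\lambda w_m^{\otimes Ar}\|^2\ge e^{-N(I+1/A)-o(N)}.$$

By (3), $w_m^{\otimes Ar}$ is the image of $\psi^{\otimes N}$ under an orthogonal projector that lies below $H_N$ and commutes with $\mathrm U(d)$. Since $P_\lambda H_N\le\Pi_\lambda$, each term of the last sum is at most $p_N(\lambda)$.

It remains to treat $N$ not divisible by $Ak$. By Lemma 1, $H_{N'}\psi^{\otimes N'}\ne0$ for all large $N'$. In each residue class modulo $Ak$, fix such an $N'$ and a non-zero homogeneous component of this vector. Tensoring $w_m^{\otimes Ar}$ with that component costs a constant factor and shifts the labels by a bounded amount.

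We conclude that, along all $N$,

$$\liminf_{N\to\infty}\frac1N\log\mathbb P_N\big(\|\lambda/N-n\|<3/A\big)\ge-I_g(n)-1/A .$$

Letting $A\to\infty$ and optimizing over $g$ proves (ii).

### E. Semicontinuity

We first show that $I_g(n)$ is jointly lower semicontinuous. After a change of frame, it suffices to do so at $g=1$.

For $g$ near the identity, $U_g^\dagger$ has the normal-ordered form

$$\psi_g(z)=C_g\,e^{q_g(z)}\ \mathbb E\,\psi(zT_g+\beta_g+\xi R_g),$$

where $\xi$ is a standard real Gaussian vector in $\mathbb R^d$. As $g\to1$, we have $|C_g|\to1$, $T_g\to1$ and $q_g,\beta_g,R_g\to0$. On coherent states this is the usual Gaussian kernel of $U_g^\dagger$. It extends to every $\psi$ by (2), as soon as $\|R_g\|<1$.

Suppose that $\phi=e^q\Gamma(b)\psi$ has finite norm, and fix $0<\epsilon<1$. Put $z'=(1-\epsilon)z$ and $z''=(z'bT_g+\beta_g+\xi R_g)b^{-1}$. Then

$$e^{q(z')-q_g(z'b)}\,\psi_g(z'b)=C_g\ \mathbb E\big[e^{q(z')-q(z'')}\phi(z'')\big].$$

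By (2), the bracket is bounded by

$$\|\phi\|\exp\Big[\tfrac12(1-\epsilon)^2|z|^2+o(1)\big(1+|z|^2+|\xi|^2\big)\Big],$$

and it tends pointwise to $\phi(z')$. Dominated convergence gives

$$\limsup_{g\to1}\Phi_g\big((1-\epsilon)b\big)\le\|\Gamma(1-\epsilon)\phi\|^2\le\|\phi\|^2 .$$

Insert this in (6), let $\epsilon\to0$, and optimize over $q$ and $b$. This proves joint lower semicontinuity.

Finally, $I_g(n)\ge-|n|\log2-\log\theta_{1/2}(g)$. As $g\to\infty$, overlaps of Gaussian states tend to zero, so $U_g\to0$ weakly. The operator $2^{-\hat n/2}$ is compact, hence $\theta_{1/2}(g)\to0$. So the frames stay in a compact set as long as $n$ and $I_g(n)$ stay bounded. It follows that the infimum over $g$ is attained and that $J$ is lower semicontinuous. This completes the proof of the theorem. ∎

## III. Back to wave-packets

### A. Typical values of the uncertainty

Assume in this subsection that $\langle\hat n^2\rangle<\infty$. We work in a Williamson frame, where

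$$\langle a_\mu\rangle=\langle a_\mu a_\nu\rangle=0,\qquad\langle a^\dagger_\mu a_\nu\rangle=\bar n_\mu\delta_{\mu\nu}.$$

Let $\lambda'$ and $\lambda''$ be the $\mathrm U(d)$ labels of the relative modes and of all modes. They commute with each other and with $\lambda$. Tensoring with a polynomial representation only adds boxes, so $\lambda_j\le\lambda'_j\le\lambda''_j$.

Let $A_\mu=N^{-1/2}\sum_ia_{i\mu}$ and $K_{\mu\nu}=\sum_ia_{i\mu}a_{i\nu}-A_\mu A_\nu$. Normal ordering the Casimir of $\mathrm O(M)$ gives

$$\sum_{\mu,\nu}K^\dagger_{\mu\nu}K_{\mu\nu}=\sum_j\big[\lambda'_j(\lambda'_j+M-2j)-\lambda_j(\lambda_j+M-2j)\big]\ \ge\ (M-2d)\big(|\lambda'|-|\lambda|\big).$$

The left side has mean $O(N)$. Indeed, the cross terms from $\sum_ia_{i\mu}a_{i\nu}$ vanish. In $\langle A_\nu^\dagger A_\mu^\dagger A_\mu A_\nu\rangle$, any term in which a particle index occurs only once also vanishes. In addition, $\mathbb E(|\lambda''|-|\lambda'|)=\sum_\mu\langle A_\mu^\dagger A_\mu\rangle=|\bar n|$. Therefore

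$$\mathbb E\big(|\lambda''|-|\lambda|\big)=O(1).\tag{11}$$

We estimate $\lambda''$ by the argument of O'Donnell and Wright [13]. It majorizes the vector of occupation numbers, so $\bar n\cdot\mathbb E\lambda''\ge N\|\bar n\|^2$. Moreover, $\|\lambda''\|^2$ is at most the quadratic Casimir of $\mathrm U(d)$, whose mean is $N(N-1)\|\bar n\|^2+N\langle\hat n(\hat n+d-1)\rangle$. Expanding the square and using (11),

$$\mathbb E\,\|\lambda/N-\bar n\|\le\sqrt{\frac{\langle\hat n(\hat n+d-1)\rangle}N}+O(1/N).\tag{12}$$

The total number of quanta $|\lambda''|$ is a sum of $N$ independent copies of $\hat n$. So (11) also shows that $(|\lambda|-N|\bar n|)/\sqrt N$ converges in law to a centred Gaussian of variance $\operatorname{Var}\hat n$.

For $d=1$, equations (1) and (12) give, in probability,

$$\hat c/N^4\ \longrightarrow\ \hbar^2\big(\bar n+\tfrac12\big)^2=c .$$

The limit is exact, so the shifts noted in [1] between the levels and the wave-packet values are finite-$N$ effects. Furthermore, $\mathbb E|\ell-N\bar n|$ stays bounded if and only if $\operatorname{Var}\hat n=0$. This happens exactly for the displaced and squeezed Hermite–Gauss packets, which gives a precise meaning to their role in [1].

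### B. Atypical values

Under the same moment assumption, (7) and (12) imply $J(\bar n)=0$. If $\hat n$ has an exponential moment in every frame, this is the only zero. To see this, suppose $J(n)=0$. Then $I_g(n)=0$ in some frame, so $(q,b)=(0,1)$ minimizes $\|e^q\Gamma(b)\psi_g\|^2/\chi_n(b)$. This function is smooth near that point. Its stationarity equations say that $g$ is a Williamson frame with occupations $n$.

At the tip of the cone, letting $b\to0$ and using (2) gives $I_g(0)=-\log|\psi_g(0)|^2$. So $e^{-J(0)}$ is the largest fidelity of $\rho$ with a pure Gaussian state. This endpoint governs the rotation tests of [4, 5].

Formula (6) can be evaluated completely for the first excited packet, $\psi(z)=z$ with $d=1$. In a general frame,

$$\psi_g=C\,(z-\zeta)\,e^{q_0},\qquad|C|^2=(1-|\tau|^2)^{3/2}\,e^{-|\zeta|^2+\operatorname{Re}\tau\zeta^2},$$

where $\zeta\in\mathbb C$ and $|\tau|<1$ are arbitrary. The factor $e^{q_0}$ is absorbed into $q$. For $0<n<1$, the substitution $y=-\zeta/b$ gives

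$$e^{-I_g(n)}=|C|^2|\zeta|^{2-2n}\,V(n),\qquad V(n)=\inf_{q,\,y\neq0}|y|^{2n-2}\,\|e^q(z+y)\|^2 .$$

The prefactor is largest at $|\tau|=(1-n)/(2+n)$ and $|\zeta|^2=(1-n)/(1-|\tau|)$, with $\tau\zeta^2>0$. Its maximum is

$$3^{3/2}\,(1+2n)^{n+1/2}\,(2+n)^{-2-n}\,\big((1-n)/e\big)^{1-n}.$$

To compute $V$, take $y$ real and $q=\frac12\sigma z^2-(1-\sigma)uz$ with $\sigma,u$ real. Then

$$\|e^q(z+y)\|^2=\frac{e^{(1-\sigma)u^2}}{\sqrt{1-\sigma^2}}\Big[(y-u)^2+\frac1{1-\sigma^2}\Big].$$

Define $s\in(n,1)$ by $2s^3=n(n+1)$, so that $(s-n)(1+n+s)=s(1-s)(1+2s)$. The stationarity equations are solved by

$$\sigma=\frac{s-n}{1+n+s},\qquad(1-\sigma)u^2=s-n,\qquad(1-\sigma)uy=1-n,$$

and the bracket then equals $1/[s(1-\sigma^2)]$.

This stationary point is the global minimum. Derivatives in the imaginary directions vanish by the symmetry $z\mapsto\bar z$. The integral is convex in $q$. After minimizing over $q$, its logarithm is convex in $\log|y|$, because Lemma 1 expresses it as a limit of logarithms of power sums with non-negative coefficients.

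Multiplying the two factors, we obtain

$$e^{-J(n)}=\frac{3\sqrt3\ e^{s-1}}{(2+n)^{2+n}\,s^{n}}\left(\frac{1-s}{1-n}\right)^{1-n}\left(\frac{(1+n+s)^2}{1+2s}\right)^{n+1/2},\qquad s=\Big(\frac{n(n+1)}2\Big)^{1/3}.\tag{13}$$

The endpoint values are the limits of (13), namely $e^{-J(0)}=3\sqrt3/(4e)$ and $J(1)=0$. For $n>1$ we have $J=\infty$, since $\ell\le N$.

As a consistency check, (13) has slope $J'(1^-)=-\log2$. This matches the centre-of-mass mode, which becomes thermal with one quantum on average and so takes $j$ quanta away from $\ell$ with probability $2^{-j-1}$.

## Conclusion & Outlook

The second-quantized uncertainty has a discrete spectrum for every particle number and in every dimension. We have determined the exponential order of the probability of each macroscopic value in every product state $\rho^{\otimes N}$. The answer is the rate function (6), and its upper bound holds at finite $N$ with no dependence on energy or squeezing in the constants. Under the moment assumptions of section III, the uncertainty of ordinary quantum mechanics is the point where this rate vanishes.

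Several questions remain. We have not found the exact sub-exponential prefactors, nor optimized the dependence on $d$. Without an exponential moment, our large deviation upper bound covers bounded sets only. We have also treated only product states. The natural next step is to include the correlations created by a self-interaction, and to follow the rate function under the resulting dynamics.
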